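# The exact measurement threshold of Bayesian compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Maleki showed that their quantized MAP (Q-MAP) estimator recovers a ψ\*-mixing source from Gaussian measurements at any rate above an upper information dimension. We determine the optimal rate without assuming mixing, stationarity or regularity. It is attained by a Q-MAP estimator that chooses its own quantization level. For ψ\*-mixing sources it equals the lower mean average local dimension, which closes the gap between the known upper and lower bounds. It can be 0 when all the information dimensions equal 1. We also prove strong converses for several classes of sources that need not be ψ\*-mixing, and improve the known error exponent under noise.

## 1. Setting and previous results

Logarithms are in base 2. For $v\in\mathbb R^N$ put $|v|=\|v\|_2/\sqrt N$, and let $B(v,r)$ be the closed ball in this norm. We observe
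$$Y=AX+W .$$
Here $X=X^n\in\mathbb R^n$ has law $\mu$, and $A\in\mathbb R^{m\times n}$ has i.i.d. $N(0,1/n)$ entries and is independent of $X$. *Gaussian noise of level $\sigma\ge0$* means $W=\sigma Z$, with $Z\sim N(0,I_m)$ independent of $(A,X)$. In asymptotic statements, $m/n\to\rho\in(0,\infty)$.

An estimator $\tilde X$ is a Borel function of $(A,Y)$. It is *consistent* if $|\tilde X-X|\to0$ in probability. Recovery *fails completely* if, for some $\varepsilon>0$,
$$\sup_{\tilde X}P(|\tilde X-X|<\varepsilon)\to0 .$$

For $b\in\mathbb Z$ let $\Lambda_b=2^{-b}\mathbb Z^n$ and $[x]_b=2^{-b}\lfloor2^bx\rfloor$. For a stationary process with $H(\lfloor X_1\rfloor)<\infty$, put
$$h_{b,k}=H([X_{k+1}]_b\mid[X^k]_b),\qquad h_b=\lim_k h_{b,k}.$$
Let $\underline d_k,\bar d_k$ be the lower and upper limits of $h_{b,k}/b$ as $b\to\infty$, and let $\underline d,\bar d$ be those of $h_b/b$. The upper mean information dimension is $\mathrm{mid}=\lim_k\bar d_k$. Thus $\underline d\le\bar d\le\mathrm{mid}\le\bar d_k$.

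Let $\psi^*(g)$ be the supremum of $P(E\cap E')/(P(E)P(E'))$ over $E\in\sigma(X_i:i\le0)$ and $E'\in\sigma(X_i:i\ge g)$. The process is ψ\*-mixing if $\psi^*(g)\to1$.

The best previous results known to me are the following.

* **Wu and Verdú [1]** found the threshold for exact recovery of i.i.d. discrete-continuous mixtures.
* **Jalali and Maleki [2, Theorems 4 and 5]** proved that noiseless Q-MAP is consistent for $\rho>\bar d_k$. They assume a bounded ψ\*-mixing (or weakly $\Psi_q^*$-mixing Markov) source and a lower bound on its $(k+1)$-dimensional marginal. They left optimality open. **Jalali and Poor [3]** gave a universal decoder for ψ\*-mixing sources when $\rho>\mathrm{mid}$.
* **Rezagah, Jalali, Erkip and Poor [4]** reached the rate-distortion dimension for ergodic sources, including with a family of universal decoders indexed by distortion. By Geiger and Koch [5], the lower and upper rate-distortion dimensions are $\underline d$ and $\bar d$. When both equal $d$, the noisy bound [4, Theorem 2], optimized over the distortion, is $\sigma^{1-d/\rho-o(1)}$.
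* **Gutman and Śpiewak [6]** proved that noiseless consistent recovery of a finite-variance ψ\*-mixing source is impossible for $\rho<D$, where
$$D=\liminf_n\frac1n\,E\liminf_{r\to0}\frac{\log\mu(B(X^n,r))}{\log r}$$
is the lower mean average local dimension. If local dimensions exist almost everywhere for all marginals, then $D=\mathrm{mid}$, which matches [3]. For general sources they give a lower bound, the correlation dimension rate, without a matching upper bound.
* **Jalal, Karmalkar, Dimakis and Price [7]** treat arbitrary bounded priors with noise. Their upper and lower bounds on $m$ differ by a constant times the logarithm of the signal-to-noise ratio.

## 2. Results

### The estimator

Put
$$p_b(u)=P([X]_b=u),\qquad I_b=-\log p_b([X]_b),\qquad \lambda(b)=2\log(|b|+3).$$
Note that $\sum_{b\in\mathbb Z}2^{-\lambda(b)}\le1$.

A *code* is a family of functions $L_b:\Lambda_b\to[0,\infty]$ with $\sum_u2^{-L_b(u)}\le1$ for each $b$. The *Bayes code* is $L_b=-\log p_b$.

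Given a code and an integer cap $\beta$, **multiscale Q-MAP** minimizes
$$J(b,u)=L_b(u)-mb+\lambda(b)$$
over all pairs with $b\le\beta$, $u\in\Lambda_b$ and $|Au-Y|\le4\cdot2^{-b}$. It returns $\hat X=u$. Sublevel sets of $J$ are finite, so a minimizer exists whenever some feasible pair has finite cost. Ties are broken in a fixed order, and $\hat X=0$ if there is no such pair.

The estimator of [2] fixes $b=\lceil r\log\log n\rceil$ in advance. Here the term $-mb$ makes different levels comparable, so the data select the level.

### The threshold

Consider any sequence of random vectors $X^n$, with Gaussian noise of levels $\sigma_n\to0$. Put $\beta_n=\lfloor\log(1/\sigma_n)\rfloor$. The noiseless case is included, with $\beta_n=\infty$. For $a\ge1$ define
$$\Theta_{n,a}=\inf_{a\le b\le\beta_n}\frac{I_b}{nb},$$
$$\bar\theta=\sup_a\inf\{t:P(\Theta_{n,a}>t)\to0\},\qquad
\underline\theta=\sup_a\sup\{t:P(\Theta_{n,a}<t)\to0\}.$$

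**Theorem 1 (exact threshold).** Suppose that $I_0/n$ is tight. This holds, for example, if $H(\lfloor X^n\rfloor)=O(n)$.

(a) If $\rho>\bar\theta$, multiscale Q-MAP with the Bayes code and a suitable cap is consistent.

(b) If $\rho<\bar\theta$, no estimator is consistent.

(c) If $\rho<\underline\theta$ and $P(I_0>Kn)\to0$ for some $K$, recovery fails completely.

This follows from a nonasymptotic theorem that holds for every prior. Put
$$F(b)=I_b-mb,\qquad \Delta_0=2n+4m,\qquad\Delta(b)=\Delta_0+\lambda(b).$$
For an integer $a\le\beta$, define the following events, which depend only on $X$:
$$\mathcal G_a=\Big\{\min_{a\le b\le\beta}\big[L_b([X]_b)-mb+\Delta(b)\big]<\min_{c<a}\big[F(c)-\Delta(c)\big]\Big\},$$
$$\mathcal H_a=\Big\{\inf_{a\le b\le\beta}\big[F(b)-\Delta(b)\big]<\min_{c<a}\big[F(c)+\Delta(c)\big]\Big\}.$$
The minima over $c$ exist because $F(c)\pm\Delta(c)\to\infty$ as $c\to-\infty$.

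**Theorem 2.** Let $m,n\ge1$ and let $\mu$ be arbitrary.

(a) For every code, every finite $\beta$, and every noise $W$, even one depending on $(A,X)$,
$$P(|\hat X-X|\le2^{-a})\ge P(\mathcal G_a)-P(|W|>2^{1-\beta})-2e^{-m/2}.$$

(b) For Gaussian noise of level $\sigma\ge0$ and $\beta=\lfloor\log(1/\sigma)\rfloor\le\infty$, every estimator satisfies
$$P(|\tilde X-X|<2^{-a})\le P(\mathcal H_a)+4e^{-m/2}.$$

For the Bayes code, the two events differ only in the sign of $\Delta$. Up to this slack, the number of recoverable binary digits is the level at which $I_b-mb$ is smallest.

### Stationary sources

From now on, an *ergodic source* is a two-sided stationary ergodic process with $H(\lfloor X_1\rfloor)<\infty$. The Shannon–McMillan–Breiman theorem for countable alphabets [8] gives
$$I_b/n\to h_b\quad\text{a.s., for each fixed }b\ge0. \tag{1}$$
So all parts of Theorem 1 apply. Whenever $\underline\theta=\bar\theta$, there is a sharp transition from complete failure to consistency.

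For $\ell\ge1$ and $g\ge0$, let $\nu$ be the conditional law of $X_1^\ell$ given $X_{-\infty}^{-g}$. Let $Q_b(x)$ be the dyadic cube of side $2^{-b}$ containing $x$. Define
$$\kappa_{\ell,g}=\frac1{\ell+g}\,E\liminf_{b\to\infty}\frac{-\log\nu(Q_b(X_1^\ell))}{b}.$$

**Theorem 3 (evaluation).** Consider an ergodic source. Parts (a), (c) and (d) hold for every sequence $\sigma_n\to0$, including $\sigma_n=0$.

(a) $\sup_{\ell,g}\kappa_{\ell,g}\le\underline\theta\le\bar\theta\le\underline d$.

(b) If $\psi^*(g)<\infty$ for some $g$, then in the noiseless case $\underline\theta=\bar\theta=D$.

(c) Let $f_1,f_2,\ldots:\mathbb R^k\to\mathbb R$ be Lipschitz. Suppose the conditional law of $X_1$ given $X_{-\infty}^0$ is a.s. the sum of a measure carried by $\{f_j(X_{1-k}^0):j\ge1\}$ and an absolutely continuous measure. Let $\alpha$ be the expected mass of the latter. Then $\underline\theta=\bar\theta=\bar d_k=\alpha$.

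(d) Suppose the source is Gaussian, and let $S$ be the density of the absolutely continuous part of its spectral measure. Then $\underline\theta=\bar\theta$ is the normalized Lebesgue measure of $\{S>0\}$.

Part (b) covers all ψ\*-mixing sources. It shows that the lower bound $D$ of [6] is always attained, and strengthens that bound to a strong converse. Part (c) includes the piecewise-constant Markov chain of [2], for which $\psi^*\equiv\infty$, and autoregressions with spike-and-slab innovations.

**Theorem 4 (the improvement is strict).** There are $[0,1]$-valued ergodic sources with $\underline d=\mathrm{mid}=\bar d_k=1$ for all $k$, but with noiseless threshold $\bar\theta=0$. One such source is i.i.d. Another has a bounded density for every finite-dimensional marginal.

For these sources, the information-dimension bounds of [2, 3, 4] give no rate below 1, while multiscale Q-MAP succeeds at every positive rate. The second source also shows that ψ\*-mixing cannot be replaced by ergodicity in the converse of [6].

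### Partial knowledge of the prior, and fixed noise

We use two more codes, both set to $\infty$ for $b\le0$.

* The *order-$k$ code* uses exactly the weights of [2]:
$$L_b(u)=-\log P([X^k]_b=u^k)-\sum_{i=k+1}^n\log P\big([X_{k+1}]_b=u_i\mid[X^k]_b=u_{i-k}^{i-1}\big).$$
It is $\infty$ if a conditioning event is null.
* The *universal code* is $\sum_i\lambda(\lfloor u_i\rfloor)$ plus the Lempel–Ziv length of the sequence of fractional parts of $u$, over an alphabet of size $2^b$. For this code we assume $K_0:=E\lambda(\lfloor X_1\rfloor)<\infty$, a logarithmic moment.

**Theorem 5.** Consider an ergodic source.

(a) Take any finite caps $\beta_n\to\infty$ and any noise with $P(|W|>2^{1-\beta_n})\to0$. Multiscale Q-MAP is consistent with the order-$k$ code if $\rho>\underline d_k$. It is consistent with the Bayes or universal code if $\rho>\underline d$.

(b) Suppose $h_b/b\to d<\rho$. Take Gaussian noise of small fixed level $\sigma>0$, the cap $\beta=\lfloor\log(1/\sigma)\rfloor$, and the Bayes or universal code. Then $P(|\hat X-X|\le\varepsilon(\sigma))\to1$, where $\varepsilon(\sigma)=\sigma^{1-o(1)}$ as $\sigma\to0$. If $h_b=db+O(1)$, then $\varepsilon(\sigma)=O(\sigma)$.

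(c) If $\rho<\underline d$, there is $\varepsilon>0$ such that $\sup_{\tilde X}P(|\tilde X-X|<\varepsilon)\to0$ for Gaussian noise of every fixed level $\sigma\in(0,\varepsilon]$.

With the same side information as [2], part (a) removes the mixing, boundedness and marginal assumptions, allows noise, and replaces $\bar d_k$ by $\underline d_k$. Its universal case answers a question recorded as open in [6], although that case is close to the distortion-indexed result of [4]. Part (b) improves the exponent $1-d/\rho$ of [4] to 1.

The estimator is an exhaustive search, and no claim of computational efficiency is made. The converses concern i.i.d. Gaussian matrices.

**Sources of the ideas.** Choosing a resolution by code length is Rissanen's minimum description length principle. The definitions of $\underline\theta,\bar\theta$ follow the information-spectrum method of Han and Verdú [9]. Lemma 6 is a geometric form of Barron's code-length inequality. Step 1 of the converse is related to the energy method used in [6]. Long blocks of constrained digits, as in Theorem 4, are a standard device in dimension theory.

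## 3. Proof of Theorem 2

For fixed $v$, the vector $Av$ has the law of $|v|Z$. We use the standard bounds
$$\operatorname{vol}_N B(0,r)\le(\sqrt{2\pi e}\,r)^N,\qquad P(|Z|\le t)\le(\sqrt e\,t)^m,\qquad P(|Z|>2)\le e^{-m/2}. \tag{2}$$
The second follows from the first, and the third is Gaussian concentration. Note also that $2^{-m}\le e^{-m/2}$.

**Lemma 6.** For every Borel measure $\nu$ on $\mathbb R^n$ of mass at most 1, and every $c\in\mathbb Z$,
$$E\big[2^{I_c}\,\nu(B(X,2^{1-c}))\big]\le2^{4n}.$$

*Proof.* Write $u\sim u'$ if $u,u'\in\Lambda_c$ and $|u-u'|\le3\cdot2^{-c}$. If $|x-x'|\le2^{1-c}$, then $[x]_c\sim[x']_c$, because the two rounding errors differ by at most $2^{-c}$ in each coordinate.

The unit cubes centred at the points $z\in\mathbb Z^n$ with $|z|\le3$ lie in $B(0,3.5)$. So each lattice point has at most $(3.5\sqrt{2\pi e})^n\le2^{4n}$ neighbours.

Split the expectation according to the value $u=[X]_c$. The factor $2^{I_c}$ cancels $p_c(u)$, so the expectation is at most
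$$\sum_u\sum_{u'\sim u}\nu(Q_c(u'))\le2^{4n}. \qquad\square$$

### Part (a)

Let $\nu_b$ put mass $2^{-L_b(u)}$ at each $u\in\Lambda_b$. Let
$$R_{b,c}=\{u\in\Lambda_b:2^{-c-1}<|u-X|\le2^{-c}\}.$$
For $u\in R_{b,c}$, (2) gives
$$P\big(|A(u-X)|\le6\cdot2^{-b}\mid X\big)\le(12\sqrt e\,2^{c-b})^m\le2^{5m+m(c-b)}.$$
Define
$$\Sigma=\sum_{b\le\beta}\ \sum_{c<a}\ \sum_{u\in R_{b,c}}2^{F(c)-\lambda(c)-J(b,u)}\,\mathbf 1\{|A(u-X)|\le6\cdot2^{-b}\}.$$
When we average over $A$, the factors $2^{mb}$ and $2^{mc}$ cancel. Lemma 6 then gives
$$E\Sigma\le2^{5m}\sum_{b,c}2^{-\lambda(b)-\lambda(c)}E\big[2^{I_c}\nu_b(B(X,2^{-c}))\big]\le2^{5m+4n}.$$

Let $b^*=b^*(X)$ attain the left-hand minimum in $\mathcal G_a$. Outside an event of probability at most $2^{-m}+e^{-m/2}+P(|W|>2^{1-\beta})$, we have
$$\Sigma<2^{6m+4n},\qquad|A([X]_{b^*}-X)|\le2\cdot2^{-b^*},\qquad|W|\le2^{1-\beta}.$$
Assume these three inequalities and $\mathcal G_a$. Then the pair $(b^*,[X]_{b^*})$ is feasible, and its cost is less than
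$$\min_{c<a}[F(c)-\Delta(c)]-\Delta_0 .$$

Now let $(b,u)$ be feasible with $|u-X|>2^{-a}$. Then $u\in R_{b,c}$ for some $c<a$, and
$$|A(u-X)|\le4\cdot2^{-b}+|W|\le6\cdot2^{-b}.$$
Its term in $\Sigma$ is less than $2^{6m+4n}$. Therefore
$$J(b,u)>F(c)-\lambda(c)-6m-4n\ge F(c)-\Delta(c)-\Delta_0 .$$
So $(b,u)$ is not a minimizer, and $|\hat X-X|\le2^{-a}$. $\square$

### Part (b)

First let $\sigma>0$, so that $2^{-\beta-1}<\sigma\le2^{-\beta}$. Let $\varphi$ be the density of $\sigma Z$. Given $A$, the observation has density
$$q_A(y)=\int\varphi(y-Ax)\,\mu(dx).$$
The posterior law $\pi$ of $X$ given $(A,Y)$ satisfies
$$\pi(B(X,2^{1-a}))=\frac{M}{q_A(Y)},\qquad M=\int_{B(X,2^{1-a})}\varphi(Y-Ax)\,\mu(dx).$$
Put
$$U=\min_{a\le b\le\beta}[F(b)-\lambda(b)],\qquad V=\min_{c<a}[F(c)+\lambda(c)].$$

**Step 1: the numerator.** Gaussian convolution gives
$$E[\varphi(Y-Ax)\mid X]=\big(2\pi(2\sigma^2+|X-x|^2)\big)^{-m/2}.$$
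For $x\in B(X,2^{1-a})$, take the largest $b\in[a,\beta]$ with $|X-x|\le2^{1-b}$. If $b<\beta$, then $|X-x|>2^{-b}$. If $b=\beta$, then $\sigma>2^{-b-1}$. In both cases the last display is at most $2^{mb}$. Hence
$$E[M\mid X]\le\sum_{b=a}^\beta2^{mb}\mu(B(X,2^{1-b})).$$
Since $2^{U+mb}\le2^{I_b-\lambda(b)}$, Lemma 6 gives $E[2^UM]\le2^{4n}$. So, except with probability $2^{-m}$,
$$M\le2^{4n+m-U}. \tag{3}$$

**Step 2: the denominator.** For $c\in\mathbb Z$ and $u\in\Lambda_c$, put $\tau_{c,u}=p_c(u)2^{mc-\lambda(c)-5m}$. Since $q_A$ is the conditional density of $Y$,
$$P\big(|Y-Au|\le3\cdot2^{-c},\ q_A(Y)\le\tau_{c,u}\mid A\big)\le\tau_{c,u}(3\sqrt{2\pi e}\,2^{-c})^m\le2^{-m}p_c(u)2^{-\lambda(c)}.$$
The union of these events over all $(c,u)$ has probability at most $2^{-m}$.

Let $c^*=c^*(X)$ attain $V$. Given $X$, the vector $Y-A[X]_{c^*}$ has i.i.d. centred Gaussian coordinates of variance at most $2\cdot2^{-2c^*}$. By (2), its norm is at most $3\cdot2^{-c^*}$, except with probability $e^{-m/2}$. So, except with probability $2^{-m}+e^{-m/2}$,
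$$q_A(Y)>\tau_{c^*,[X]_{c^*}}=2^{-V-5m}. \tag{4}$$

**Step 3: the estimator.** Outside $\mathcal H_a$ we have $U-V\ge2\Delta_0=4n+8m$. Then (3) and (4) give $\pi(B(X,2^{1-a}))\le2^{-m}$.

If also $|\tilde X-X|<2^{-a}$, then the ball $\tilde B=B(\tilde X,2^{-a})$ contains $X$ and lies in $B(X,2^{1-a})$. Hence $\pi(\tilde B)\le2^{-m}$. As $\tilde B$ is determined by $(A,Y)$,
$$P\big(X\in\tilde B,\ \pi(\tilde B)\le2^{-m}\big)=E\big[\pi(\tilde B)\mathbf 1\{\pi(\tilde B)\le2^{-m}\}\big]\le2^{-m}.$$
Adding the four error terms proves (b) for $\sigma>0$.

**Step 4: no noise.** Let $\tilde X$ be a Borel function of $(A,AX)$. By Lusin's theorem, there are continuous maps $\Phi_j$ with $\Phi_j(A,AX)\to\tilde X$ in probability. Choose $\sigma_j\in(0,2^{-a}]$ so small that $\tilde X_j:=\Phi_j(A,AX+\sigma_jZ)$ also tends to $\tilde X$ in probability.

The event $\mathcal H_a$ for finite $\beta$ is contained in the event for $\beta=\infty$. The portmanteau theorem for open sets therefore gives
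$$P(|\tilde X-X|<2^{-a})\le\liminf_jP(|\tilde X_j-X|<2^{-a})\le P(\mathcal H_a)+4e^{-m/2}. \qquad\square$$

## 4. Proof of Theorem 1

We have $|\lambda(c+1)-\lambda(c)|<1$, so $mc+\lambda(c)$ increases with $c$. Since $I_c\ge0$, it follows that
$$F(c)-\Delta(c)\ge-ma-\Delta(a)\qquad(c\le a). \tag{5}$$

**Lemma 7.** Let $m/n\to\rho$.

(i) For $t<\rho$ and $a\ge1$, there is $a'\ge a$ such that, for large $n$,
$$\{L_b([X]_b)\le tnb\text{ for some }b\in[a',\beta]\}\subset\mathcal G_a .$$

(ii) For $t>\rho$ and $K>0$, there is $a_0\ge1$ such that, for large $n$ and all $a\in[a_0,\beta]$,
$$\mathcal H_a\subset\{I_0>Kn\}\cup\{I_b<tnb\text{ for some }b\in[a,\beta]\}.$$

The numbers $a'$ and $a_0$ do not depend on $\beta$.

*Proof.* For large $n$ we have $m\le2\rho n$ and $|m-tn|\ge\eta n$, where $\eta=|\rho-t|/2$. Also $\Delta(b)/n\le2+8\rho+\lambda(b)$, which is $o(b)$ as $b\to\infty$.

In (i), the left side of the inequality defining $\mathcal G_a$ is at most $-\eta nb+\Delta(b)$. For large $b$ this is less than $-ma-\Delta(a)$. Now apply (5).

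In (ii), suppose neither event on the right occurs. If $a_0$ is large enough, every $b\in[a,\beta]$ satisfies
$$F(b)-\Delta(b)\ge\eta nb-\Delta(b)\ge Kn+\Delta(0)\ge F(0)+\Delta(0).$$
So $\mathcal H_a$ does not occur. $\square$

**Proof of (a).** If $\sigma_n>0$, use the cap $\beta_n$. Then $P(|W|>2^{1-\beta_n})\le e^{-m/2}$. If $\sigma_n=0$, use a finite cap $\beta_n'\ge n$ so large that, with probability at least $1-1/n$,
$$\min_{a\le b\le\beta'_n}\frac{I_b}{nb}\le\Theta_{n,a}+\frac1n\qquad\text{for all }1\le a\le n .$$

Fix $\bar\theta<t<\rho$ and $a\ge1$, and take $a'$ from Lemma 7(i). By the definition of $\bar\theta$, we have $P(\Theta_{n,a'}+1/n\le t)\to1$. Hence $P(\mathcal G_a)\to1$. Theorem 2(a) gives $P(|\hat X-X|\le2^{-a})\to1$, and $a$ was arbitrary.

**Proof of (b) and (c).** For $t>\rho$, $K>0$ and every sufficiently large fixed $a$, Theorem 2(b) and Lemma 7(ii) give
$$\sup_{\tilde X}P(|\tilde X-X|<2^{-a})\le P(I_0>Kn)+P(\Theta_{n,a}<t)+o(1). \tag{6}$$
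Note that $\Theta_{n,a}$ is nondecreasing in $a$.

For (b), take $\rho<t<\bar\theta$. There is $a_1$ with $\gamma:=\limsup_nP(\Theta_{n,a_1}>t)>0$. By tightness, choose $K$ with $P(I_0>Kn)\le\gamma/2$ for all $n$. For large $a\ge a_1$, the right side of (6) has lower limit at most $1-\gamma/2$. So no estimator is consistent.

For (c), take $\rho<t<\underline\theta$ and the given $K$. For large $a$, the right side of (6) tends to 0. $\square$

## 5. Proof of Theorem 3

### Part (a)

For fixed $b\ge a$ and large $n$, we have $\Theta_{n,a}\le I_b/(nb)$, which tends to $h_b/b$ by (1). Thus
$$\bar\theta\le\sup_a\inf_{b\ge a}h_b/b=\underline d .$$

For the lower bound, fix $\ell,g$ and put $N=\ell+g$. We may assume $\kappa_{\ell,g}>0$. Take $0<t<t'<\kappa_{\ell,g}$. Let $\nu_i$ be the conditional law of $X_{i+1}^{i+\ell}$ given $X_{-\infty}^{i-g}$, and set
$$s_i=\inf_{b\ge a}\frac{-\log\nu_i(Q_b(X_{i+1}^{i+\ell}))}{b}.$$
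By monotone convergence, we can fix $a\ge1$ with $Es_0>Nt'$.

For each residue $r$ modulo $N$, let $T_r$ be the sum of $s_i$ over $0\le i\le n-\ell$ with $i\equiv r$. Birkhoff's theorem gives $\sum_rT_r/n\to Es_0$. So the event $G_n=\{\max_rT_r\ge nt'\}$ has probability tending to 1.

Fix $b\ge a$ and $u\in\Lambda_b$. Define
$$\xi_i=\frac{\mathbf 1\{[X_{i+1}^{i+\ell}]_b=u_{i+1}^{i+\ell}\}}{\nu_i(Q_b(u_{i+1}^{i+\ell}))},$$
with $\xi_i=0$ when the denominator vanishes. Then $E[\xi_i\mid X_{-\infty}^{i-g}]\le1$. The variables $\xi_{i-N},\xi_{i-2N},\dots$ are functions of $X_{-\infty}^{i-g}$. Successive conditioning gives $E\prod_{i\equiv r}\xi_i\le1$.

On $\{[X^n]_b=u\}$, this product is a.s. at least $2^{bT_r}$. Markov's inequality and a sum over $r$ give
$$P([X^n]_b=u,\ G_n)\le N2^{-bnt'}.$$
At most $2^{bnt}$ points $u$ satisfy $p_b(u)\ge2^{-bnt}$. Therefore
$$P(I_b\le tnb\text{ for some }b\ge a)\le P(G_n^c)+N\sum_{b\ge a}2^{-bn(t'-t)}\to0 .$$
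So $\underline\theta\ge t$. $\square$

### Part (b)

Let $\delta_n=\liminf_{b\to\infty}I_b/b$, computed for $X^n$. By Lemma 6 and Borel–Cantelli, almost surely
$$2^{-I_b}\le\mu(B(X^n,2^{1-b}))\le b^2\,2^{4n}\,2^{-I_b}\quad\text{for all large }b .$$
So $\delta_n$ is the lower local dimension of $\mu$ at $X^n$, and $D=\liminf_nE\delta_n/n$. Since $EI_b\le nH(\lfloor X_1\rfloor)+nb$, Fatou's lemma gives $E\delta_n\le n$.

Fix $g\ge1$ with $\psi^*(g)<\infty$, and put
$$D^*=\sup_\ell\frac{E\delta_\ell}{\ell+g}\le1 .$$
The conditional law in the definition of $\kappa_{\ell,g}$ satisfies $\nu(Q)\le\psi^*(g)P(X_1^\ell\in Q)$ almost surely, simultaneously for all dyadic cubes $Q$. Hence $\kappa_{\ell,g}\ge E\delta_\ell/(\ell+g)$. By (a), $\underline\theta\ge D^*$.

Without noise, $\Theta_{n,a}\le\delta_n/n$ for every $a$. It follows that $P(\delta_n/n<D^*-\eta)\to0$ for every $\eta>0$. As $\delta_n\ge0$, this gives $E(D^*-\delta_n/n)_+\to0$. Also $E\delta_n/n\le D^*(1+g/n)$ by the definition of $D^*$. Consequently
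$$E\big|\delta_n/n-D^*\big|=\big(E\delta_n/n-D^*\big)+2E(D^*-\delta_n/n)_+\to0 .$$
Thus $D=D^*$ and $\delta_n/n\to D$ in probability. Using $\Theta_{n,a}\le\delta_n/n$ once more gives $\bar\theta\le D$. $\square$

### Part (c)

Let $\nu$ be the conditional law of $X_1$ given the past. By Lebesgue's differentiation theorem for measures, $2^b\nu(Q_b(x))$ has a finite limit for Lebesgue-almost every $x$. So
$$\liminf_b\frac{-\log\nu(Q_b(x))}b\ge1$$
almost everywhere for the absolutely continuous part of $\nu$. Hence $\kappa_{1,0}\ge\alpha$.

Fix $j_0$. Let $R$ be the least $j\le j_0$ with $X_1=f_j(X_{1-k}^0)$, and put $R=0$ if there is none. Given $R=j\ge1$ and $[X_{1-k}^0]_b$, the Lipschitz property leaves a number of possible values of $[X_1]_b$ that is bounded independently of $b$. Given $\lfloor X_1\rfloor$, there are always at most $2^b$ values. Therefore
$$h_{b,k}\le H(R)+H(\lfloor X_1\rfloor)+O_{j_0}(1)+bP(R=0).$$
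As $j_0\to\infty$, $P(R=0)$ decreases to $\alpha$. So $\underline d\le\bar d_k\le\alpha$, and (a) completes the proof. $\square$

### Part (d)

Let $\gamma$ be the normalized measure of $\{S>0\}$. Geiger and Koch [5] proved that $\underline d=\bar d=\gamma$ for a stationary Gaussian process. So $\bar\theta\le\gamma$.

Take $0<t<t'<\gamma$. Choose $\tau>0$ such that $\{S\ge\tau\}$ has measure greater than $t'$. The covariance matrix of $X^n$ dominates the Toeplitz matrix with symbol $\tau\mathbf 1_{\{S\ge\tau\}}$. Szegő's theorem [10] states that the empirical eigenvalue distribution of Toeplitz matrices with a bounded real symbol converges to the distribution of the symbol. So for large $n$, the covariance has at least $r=\lceil t'n\rceil$ eigenvalues that are at least $\tau/2$.

Project $X^n$ onto $r$ corresponding orthonormal eigenvectors. The projection has density at most $(\pi\tau)^{-r/2}$. A cube of side $2^{-b}$ projects into a ball of normalized radius $2^{-b}/\sqrt{t'}$ in $\mathbb R^r$. By (2),
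$$p_b(u)\le(C2^{-b})^r,$$
with $C$ independent of $n$, $b$ and $u$. So there is a fixed $a$ such that $I_b\ge tnb$ for all $b\ge a$ and all large $n$. Hence $\underline\theta\ge t$. $\square$

## 6. Proof of Theorem 4

Split the positions of the binary digits into blocks $\mathcal D_1=\{1\}$ and $\mathcal D_j=\{(j-1)!+1,\dots,j!\}$ for $j\ge2$. Let $(\ell_j)$ be the nondecreasing sequence that takes each integer value $\ell\ge2$ exactly $\ell^{(\ell+1)^2}$ times.

Let $\omega_i^j$ denote the $j$th block of digits of $X_i$. Give each pair $(i,j)$ an independent switch that is on with probability $1/\ell_j$. If the switch is off, $\omega_i^j$ is a fresh uniform string. If it is on:

* in the first source, $\omega_i^j$ is the zero string;
* in the second source, $\omega_i^j=\omega_{i-\ell_j}^j$.

The first source is i.i.d. The second is well defined, because moving back in steps of $\ell_j$ a.s. reaches an off switch. It is a factor of an i.i.d. process, so it is stationary and ergodic. In both sources the expansions a.s. do not end in all ones, so $[X_i]_b$ consists of the first $b$ digits.

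**Information dimensions.** Conditioning on the switches gives
$$h_b\ge\sum_j(1-1/\ell_j)\,\#(\mathcal D_j\cap[1,b])=b-o(b).$$
Since $h_b\le h_{b,k}\le b$, all the information dimensions equal 1.

**Densities.** In the second source, if $\ell_j\ge n$, the indices $1,\dots,n$ lie in different residue classes modulo $\ell_j$. So $\omega_1^j,\dots,\omega_n^j$ are independent and uniform. This holds for all but finitely many $j$, and different $j$ are independent. Thus $X^n$ has a density that is constant on the dyadic cubes of some fixed level. In particular, the density is bounded.

**Threshold.** Let $n\ge4$ and $\ell=\lfloor\sqrt n\rfloor$. Call $j$ *good* if $\ell_j=\ell$ and the switches $(1,j),\dots,(n,j)$ are all on. The probability that no $j$ is good is at most
$$\exp\big(-\ell^{(\ell+1)^2-n}\big)\le e^{-\ell}.$$

If $j$ is good, the sequence $\omega_1^j,\dots,\omega_n^j$ is $\ell$-periodic in either source. Then $[X^n]_{j!}$ lies in a deterministic set $T_j$ with
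$$\log\#T_j\le n(j-1)!+\ell\,j! .$$
Summing over the points of $T_j$ gives
$$P\big([X^n]_{j!}\in T_j,\ I_{j!}>\log\#T_j+j\big)\le2^{-j}.$$
Every $j$ with $\ell_j=\ell$ is at least $\ell-1$. So with probability at least $1-e^{-\ell}-2^{2-\ell}$, some $j\ge\ell-1$ satisfies
$$\frac{I_{j!}}{n\,j!}\le\frac1{\ell-1}+\frac{\ell+1}n .$$
Hence $\Theta_{n,a}\to0$ in probability for every $a$, and $\bar\theta=0$. $\square$

## 7. Proof of Theorem 5

For each fixed $b\ge1$, almost surely $\limsup_nL_b([X]_b)/n\le e_b$, where:

* $e_b=h_b$ for the Bayes code, by (1);
* $e_b=h_{b,k}$ for the order-$k$ code, by Birkhoff's theorem;
* $e_b=h_b+K_0$ for the universal code.

The last case uses Birkhoff's theorem for the integer parts and the Lempel–Ziv theorem [11, §13.5] for the fractional parts. That theorem says that on a stationary ergodic finite-alphabet process, the code length per symbol has upper limit at most the entropy rate, almost surely. The fractional parts have entropy rate at most $h_b$. The Lempel–Ziv code is prefix-free on words of a given length, so the universal code satisfies the required Kraft inequality.

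**(a)** Take $t$ with $\liminf_be_b/b<t<\rho$. Given $a\ge1$, take $a'$ from Lemma 7(i), and then fix $b\ge a'$ with $e_b<tb$. Eventually $b\le\beta_n$, so $P(\mathcal G_a)\to1$. Apply Theorem 2(a).

**(b)** Put $r=\max_{0\le b\le\beta}|h_b-db|$, which is $o(\beta)$. Put $C_0=2+4\rho$, and read $K_0$ as 0 for the Bayes code. Let
$$a=\beta-\Big\lceil\frac{2r+K_0+2C_0+1}{\rho-d}\Big\rceil .$$
For small $\sigma$ we have $a\ge1$.

Divide both sides of the inequality defining $\mathcal G_a$ by $n$. Taking $b=\beta$ shows that the left side a.s. has upper limit at most
$$-(\rho-d)\beta+r+K_0+C_0 .$$
On the right side, use (1) for $0\le c<a$. For $c<0$, use $F(c)-\Delta(c)\ge-\Delta(0)$, which follows from (5). So the right side a.s. has lower limit at least
$$-(\rho-d)a-r-C_0 .$$
By the choice of $a$, the second bound exceeds the first by at least 1. Thus $P(\mathcal G_a)\to1$, and Theorem 2(a) gives the claim with
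$$\varepsilon(\sigma)=2^{-a}=\sigma\,2^{O(1+r)}.$$
This is $\sigma^{1-o(1)}$, and it is $O(\sigma)$ when $r$ is bounded.

**(c)** Take $\rho<t<\underline d$ and $K>h_0$, and let $a_0$ be as in Lemma 7(ii). Choose $a\ge a_0$ such that $h_b>tb$ for all $b\ge a$, and put $\varepsilon=2^{-a}$. For fixed $\sigma\in(0,\varepsilon]$, the range $a\le b\le\beta$ is finite and nonempty. So (1) and Lemma 7(ii) give $P(\mathcal H_a)\to0$. Apply Theorem 2(b). $\square$

## References

1. Y. Wu and S. Verdú, Rényi information dimension: fundamental limits of almost lossless analog compression, *IEEE Trans. Inf. Theory* 56 (2010).
2. S. Jalali and A. Maleki, New approach to Bayesian high-dimensional linear regression, arXiv:1607.02613.
3. S. Jalali and H. V. Poor, Universal compressed sensing for almost lossless recovery, *IEEE Trans. Inf. Theory* 63 (2017); arXiv:1406.7807.
4. F. E. Rezagah, S. Jalali, E. Erkip and H. V. Poor, Compression-based compressed sensing, *IEEE Trans. Inf. Theory* 63 (2017); arXiv:1601.01654.
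5. B. C. Geiger and T. Koch, On the information dimension of stochastic processes, *IEEE Trans. Inf. Theory* 65 (2019); arXiv:1702.00645.
6. Y. Gutman and A. Śpiewak, Optimal compressed sensing for mixing stochastic processes, arXiv:2507.23175.
7. A. Jalal, S. Karmalkar, A. G. Dimakis and E. Price, Instance-optimal compressed sensing via posterior sampling, ICML 2021; arXiv:2106.11438.
8. K. L. Chung, A note on the ergodic theorem of information theory, *Ann. Math. Statist.* 32 (1961).
9. T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.
10. U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*, University of California Press, 1958.
11. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
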